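\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{\bf Real analyticity of RCD$(K,\infty)$ spaces with an isometric heat kernel immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

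\begin{abstract}
Let $(X,\dd,\mm)$ be an $\RCD(K,\infty)$ space with heat kernel $\rho$, and let $\Phi_t(x):=\rho(x,\cdot,t)\in L^2(\mm)$. We prove that if a multiple of $\Phi_t$ is an isometric immersion for a single $t>0$, then $X$ is a finite dimensional real analytic weighted Riemannian manifold. The same holds if $X$ has an isometrically immersing eigenmap. Huang proved smoothness for compact non-collapsed $\RCD(K,N)$ spaces, assuming in the first case that the condition holds at all times. Both of our results follow from a local characterization of smooth, and of analytic, weighted manifolds among $\RCD(K,\infty)$ spaces. If the condition holds at all times, then $X$ is an unweighted Einstein manifold. One time does not suffice for this: we construct a counterexample with non-constant weight on the $2$-torus.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spectral immersions of Riemannian manifolds}

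Let $(M^n,g)$ be a closed Riemannian manifold with heat kernel $\rho$. Its Laplacian provides two kinds of maps into flat spaces. One is an \textit{eigenmap}, that is, a map into $\RR^m$ whose components are eigenfunctions. The other is the \textit{heat kernel mapping} $\Phi_t:x\mapsto\rho(x,\cdot,t)$ into $L^2$. By B\'erard-Besson-Gallot \cite{BBG94}, the pull-back metric $g_t:=\Phi_t^\ast g_{L^2}$ satisfies
\begin{equation}\label{BBG}
4t(8\pi t)^{\frac n2}g_t=g-\frac{2t}{3}\Big(\mathrm{Ric}_g-\frac12\mathrm{Scal}_g\,g\Big)+O(t^2),\qquad t\downarrow0.
\end{equation}

On an irreducible homogeneous space, both constructions give exact isometric immersions after a normalization, by a theorem of Takahashi \cite{Ta66}. In general, $g_t$ is a constant multiple of $g$ precisely when $g$ is critical for the heat trace at time $2t$ among metrics of the same volume. Such metrics were studied by El Soufi-Ilias \cite{EI02}.

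These maps also make sense on singular spaces, which raises two questions.

\begin{ques}\label{q1}
Which isometric immersions force a space with a lower Ricci curvature bound to be smooth?
\end{ques}

\begin{ques}\label{q2}
What can be said about such a space if $g_t$ is a constant multiple of $g$ at one time only?
\end{ques}

\subsection{Spectral immersions of RCD spaces}

\subsubsection{Known regularity results}

Throughout the paper $(X,\dd)$ is a complete separable metric space with more than one point, and $\mm$ is a Borel measure with full support which is finite on bounded sets. The $\RCD(K,N)$ condition is a synthetic form of the bounds $\mathrm{Ric}\geqslant K$ and $\dim\leqslant N$. Its weakest version, $\RCD(K,\infty)$ \cite{AGS14,AGMR15}, allows spaces which are infinite dimensional and not locally compact. For $N<\infty$, the tensor $g_t$ was introduced in this setting by Ambrosio-Honda-Portegies-Tewodrose \cite{AHPT21}.

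All the results recalled next assume $N<\infty$. Honda \cite{Ho21} proved that an isometric immersion into $\RR^m$ with bounded Laplacian is locally bi-Lipschitz, and that its domain is a topological manifold. The work closest to ours is that of Huang \cite{Hu22}. He proved that a \emph{compact non-collapsed} $\RCD(K,n)$ space with an isometrically immersing eigenmap is a smooth closed Riemannian manifold \cite[Theorem 1.10]{Hu22}. He called a space \textit{isometrically heat kernel immersing} (IHKI) if $g_t$ is a positive constant multiple of $g$ for \emph{all} $t>0$. He showed that IHKI spaces are non-collapsed up to a constant factor in the measure, and deduced that the compact ones are smooth. In the non-compact case he obtained smoothness when $K=0$, where the space is Euclidean. In \cite{Hu24} he applied these results to compact spaces with a radial heat kernel.

Under a different hypothesis, positive injectivity radius, Honda-Zhang \cite{HZ26} recently obtained a manifold structure with $W^{1,p}$ metric and weight. They also obtained smoothness when the Bochner identity holds in addition.

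\subsubsection{Heat kernel mappings at a single time}

We say that an open set $U\subset X$ is a \textit{smooth} (resp. \textit{analytic}) \textit{weighted manifold} if it is a finite dimensional smooth (resp. real analytic) manifold without boundary, with a smooth (resp. analytic) metric $g$ and function $V$, such that $\dd=\dd_g$ locally and $\mm=e^{-V}\mathrm{vol}_g$ on $U$. When $U=X$, it follows that $\dd=\dd_g$ and that $g$ is complete, because $X$ is a complete length space.

\begin{defn}[Isometric immersion into a Hilbert space]\label{defiso}
Let $\HH$ be a separable Hilbert space, possibly finite dimensional. A locally Lipschitz map $\Phi:U\to\HH$, with components $\phi_i$ in an orthonormal basis, is an \textit{isometric immersion} if $\sum_i d\phi_i\otimes d\phi_i=g$, that is,
\[
\sum_i\langle\nabla\phi_i,\nabla f\rangle^2=|\nabla f|^2\quad\mm\text{-a.e. in }U,\qquad\forall f\in H^{1,2}(X,\dd,\mm).
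\]
\end{defn}

On every $\RCD(K,\infty)$ space, $\Phi_t:X\to L^2(\mm)$ is well defined and locally Lipschitz (Lemma \ref{lemheat}). Set
\[
\mathcal T:=\{t>0:\ c\,\Phi_t\text{ is an isometric immersion for some }c>0\}.
\]
The IHKI condition is $\mathcal T=(0,\infty)$. Our first main result answers Question \ref{q2}.

\begin{thm}\label{thmheat}
Let $(X,\dd,\mm)$ be an $\RCD(K,\infty)$ space.
\begin{enumerate}
\item[$(1)$] If $\mathcal T\neq\emptyset$, then $X$ is an analytic weighted manifold $(M^n,\dd_g,e^{-V}\mathrm{vol}_g)$.
\item[$(2)$] If $\mathcal T$ has an accumulation point in $[0,\infty)$, or if $X$ is compact and $\mathcal T$ is infinite, then moreover $V$ is constant and $g$ is Einstein.
\end{enumerate}
In particular, every $\mathrm{IHKI}$ $\RCD(K,\infty)$ space is a complete unweighted Einstein manifold.
\end{thm}

In view of Huang's theorem, one might expect $V$ to be constant already in (1). This is false, even for compact $\RCD(K,N)$ spaces with $N<\infty$.

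\begin{thm}\label{thmtorus}
There exist a smooth metric $g$ and a non-constant smooth function $V$ on the $2$-torus such that $\mathcal T\neq\emptyset$ for $(\mathbb T^2,\dd_g,e^{-V}\mathrm{vol}_g)$.
\end{thm}

Theorem \ref{thmheat} also removes the compactness and the dimension bound from the smoothness theorem for strongly harmonic spaces in \cite{Hu24}.

\begin{cor}\label{corharm}
If the heat kernel $\rho(x,y,t)$ of an $\RCD(K,\infty)$ space depends only on $\dd(x,y)$ and $t$, then the space is a complete unweighted analytic Einstein manifold.
\end{cor}

\begin{remark}
We do not know whether two times in $\mathcal T$ force $V$ to be constant, and we do not classify the smooth IHKI manifolds.
\end{remark}

\subsubsection{A characterization of smoothness and analyticity}

For maps $\Phi,\Psi:U\to\HH$ we write $\Delta\Phi=\Psi$ if each point of $U$ is the center of a ball on which both maps are Lipschitz and on which $\Delta\langle\Phi,\xi\rangle=\langle\Psi,\xi\rangle$ holds weakly for all $\xi\in\HH$.

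\begin{defn}[$\Delta$-smooth and $\Delta$-analytic maps]
A map $\Phi:U\to\HH$ is \textit{$\Delta$-smooth} if all the iterates $\Delta^k\Phi$ exist in this sense. It is \textit{$\Delta$-analytic} if in addition each point has a neighborhood on which, for some $C$,
\[
|\Delta^k\Phi|\leqslant C^{k+1}(2k)!,\qquad\forall k\geqslant0.
\]
\end{defn}

The following converse to the isometric embedding theorems answers Question \ref{q1}.

\begin{thm}\label{thmmain}
Let $U$ be a connected open subset of an $\RCD(K,\infty)$ space. If there is a $\Delta$-smooth $($resp. $\Delta$-analytic$)$ isometric immersion $\Phi:U\to\HH$, then $U$ is a smooth $($resp. analytic$)$ weighted manifold, $\Phi$ is smooth $($resp. analytic$)$, and
\begin{equation}\label{weight}
dV=-\langle\Delta\Phi,d\Phi\rangle.
\end{equation}
Conversely, if $U$ is a smooth $($resp. analytic$)$ weighted manifold, then each of its points has a neighborhood admitting such an immersion.
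\end{thm}

An eigenmap is clearly $\Delta$-analytic. Hence we obtain the following extension of \cite[Theorem 1.10]{Hu22}, which is local and needs no compactness, non-collapsing or dimension assumption.

\begin{cor}\label{coreigen}
Let $U$ be a connected open subset of an $\RCD(K,\infty)$ space, and let $(\phi_1,\ldots,\phi_m):U\to\RR^m$ be an isometric immersion with $\Delta\phi_i=-\mu_i\phi_i$, $\mu_i\in\RR$. Then $U$ is an analytic weighted manifold, and for some $c>0$,
\[
\mm=c\exp\Big(-\frac12\sum_{i=1}^m\mu_i\phi_i^2\Big)\mathrm{vol}_g\quad\text{on }U.
\]
\end{cor}

\subsection{Outline of the proofs}

Two ideas in the proof of Theorem \ref{thmmain} come from \cite{Hu22}. The first is that the constancy of $\sum_i|\nabla\phi_i|^2$ turns the Bochner inequality into a Hessian bound. The second is to bootstrap the non-divergence form of the Laplacian in a chart $u=(u_1,\ldots,u_n)$ made of components of $\Phi$.

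The main difficulty is to show that $u$ is a chart. In \cite{Ho21,Hu22} this rests on blow-up arguments, which need $N<\infty$. Instead we put $W=|u-u(x_0)|^2/2$ and solve
\[
f-\epsilon\Delta f+\langle\nabla W,\nabla f\rangle=h.
\]
An integral Bernstein estimate shows that, as $\epsilon\to0$, the Lipschitz constant of $f$ near $x_0$ becomes smaller than that of $h$ by a definite factor. Taking for $h$ a distance function then bounds $\dd(x_0,\cdot)$ by a multiple of $|u-u(x_0)|$. The use of a large weight to exploit convexity goes back to Sturm \cite{St18} and Ketterer \cite{K15}. Here the convexity is only local, and only Lipschitz cut-off functions are available.

Analyticity is a nonlinear version of the Kotake-Narasimhan theorem \cite{KN62}. We prove it by adding a variable, as in \cite{LM73}, and adapting the parameter trick of \cite{A90,EPS03} to the resulting nonlocal equation. Theorem \ref{thmheat} follows because the dimension-free Harnack inequality makes every $\Phi_t$ a $\Delta$-analytic map. Theorem \ref{thmtorus} is proved by bifurcation from the square torus, using Krasnosel'skii's change of index argument.

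\section{Notation and preliminary results}

From now on $(X,\dd,\mm)$ is an $\RCD(K,\infty)$ space. We write $H^{1,2}$ for its Sobolev space, $\hh_t$ for the heat flow and $\mathsf R_\mu:=(\mu-\Delta)^{-1}$. Integrals on $X$ are taken with respect to $\mm$, and norms of tensors are Hilbert-Schmidt norms. Constants $C$ may change from line to line.

A function is \textit{supported inside} a ball $B=B_R(x)$ if it vanishes outside $B_r(x)$ for some $r<R$. We write $f\in H^{1,2}_{\rm loc}(B)$ if $\eta f\in H^{1,2}$ for every Lipschitz $\eta$ supported inside $B$, and we define $L^p_{\rm loc}(B)$ likewise. The equation $\Delta f=F$ holds \textit{weakly on $B$} if $\int\langle\nabla f,\nabla\varphi\rangle=-\int F\varphi$ for all $\varphi\in H^{1,2}$ supported inside $B$.

\subsection{RCD$(K,\infty)$ spaces: basic properties}

A \textit{test function} is a bounded Lipschitz $f\in D(\Delta)$ with $\Delta f\in H^{1,2}\cap L^\infty$. We use the following known facts.

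\begin{enumerate}
\item[(A)] \cite{AGS14,AGMR15} $X$ is a length space with the Sobolev-to-Lipschitz property. By cut-off and truncation, if $f\in H^{1,2}_{\rm loc}(B_{3r}(x))$ and $|\nabla f|\leqslant L$, then $f$ has an $L$-Lipschitz representative on $B_r(x)$.

\item[(B)] \cite{AGS14,AGMR15,S14} We have $|\nabla\hh_tf|\leqslant e^{|K|t}\hh_t|\nabla f|$ for $f\in H^{1,2}$, and $|\nabla\hh_tf|\leqslant e^{|K|t}(2t)^{-1/2}\|f\|_{L^\infty}$ for $f\in L^2\cap L^\infty$. Integration in $t$ and the spectral theorem give
\begin{equation}\label{res}
\big\||\nabla\mathsf R_\mu f|\big\|_{L^p}\leqslant2\mu^{-\frac12}\|f\|_{L^p},\qquad p\in\{2,\infty\},\quad\mu>2|K|.
\end{equation}

\item[(C)] (Wang's Harnack inequality, proved in this setting by Li \cite{L16}.) For $f\in L^2\cap L^\infty$ and $x,y\in X$,
\[
|\hh_tf(x)|^2\leqslant\hh_t(f^2)(y)\exp\big(C(K,t)\dd^2(x,y)\big).
\]

\item[(D)] \cite{S14,G18} Test functions $f,h$ have symmetric Hessians in $L^2$, and $\langle\nabla f,\nabla h\rangle\in H^{1,2}$ with
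\begin{equation}\label{product}
d\langle\nabla f,\nabla h\rangle=\Hess f(\nabla h,\cdot)+\Hess h(\nabla f,\cdot).
\end{equation}
For every non-negative $\varphi\in H^{1,2}\cap L^\infty$,
\begin{equation}\label{bochner}
-\frac12\int\langle\nabla\varphi,\nabla|\nabla f|^2\rangle\geqslant\int\varphi\big(|\Hess f|^2+\langle\nabla\Delta f,\nabla f\rangle+K|\nabla f|^2\big).
\end{equation}

\item[(E)] \cite{G18} The tangent module is the space of $L^2$-sections of a measurable field of separable Hilbert spaces $T_x$, and it is generated by countably many gradients.
\end{enumerate}

Let $\Psi$ be a $\Lambda$-Lipschitz map from a ball to $\HH$. Then $|\nabla\langle\Psi,\xi\rangle|\leqslant\Lambda|\xi|$ a.e., simultaneously for $\xi$ in a countable dense rational subspace. This defines, for a.e. $x$, a linear map $d\Psi:T_x\to\HH$ of operator norm at most $\Lambda$. Definition \ref{defiso} says that $d\Phi$ is a linear isometric embedding a.e. In particular it does not depend on the basis.

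\subsection{Local second order calculus}

When $N=\infty$ we cannot rely on cut-off functions with bounded Laplacian, so we localize (D) by another method. Let $\mathcal D(B)$ be the space of Lipschitz functions on a ball $B$ whose weak Laplacian belongs to $L^\infty(B)$.

\begin{lem}\label{lemlocal}
Each $f\in\mathcal D(B)$ has a symmetric Hessian in $L^2_{\rm loc}(B)$, depending linearly on $f$, with the following properties.
\begin{enumerate}
\item[$(1)$] For $f,h\in\mathcal D(B)$ we have $\langle\nabla f,\nabla h\rangle\in H^{1,2}_{\rm loc}(B)$, and \eqref{product} holds.
\item[$(2)$] For every Lipschitz $\eta$ supported inside $B$,
\begin{equation}\label{hessL2}
\int\eta^2|\Hess f|^2\leqslant C(K)\int\big(\eta^2(\Delta f)^2+(\eta^2+|\nabla\eta|^2)|\nabla f|^2\big).
\end{equation}
\item[$(3)$] If $\Delta f\in H^{1,2}_{\rm loc}(B)$, then \eqref{bochner} holds for all non-negative $\varphi\in H^{1,2}\cap L^\infty$ supported inside $B$.
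\end{enumerate}
\end{lem}

\begin{proof}
For a test function $f$ we have
\begin{equation}\label{parts}
\int\varphi\langle\nabla\Delta f,\nabla f\rangle=-\int\Delta f\,\big(\varphi\Delta f+\langle\nabla\varphi,\nabla f\rangle\big).
\end{equation}
Taking $\varphi=\eta^2$ in \eqref{bochner} and using \eqref{product}, \eqref{parts} and Young's inequality proves \eqref{hessL2} for test functions.

Now let $f\in\mathcal D(B)$. Extend $f$ to a Lipschitz function with bounded support, and let $F$ be the extension of $\Delta f$ by zero. For large $\mu$ set $f_\mu=\mu\mathsf R_\mu f$ and $F_\mu=\mu\mathsf R_\mu F$. By (B) and the identity $\Delta f_\mu=\mu(f_\mu-f)$, the $f_\mu$ are uniformly Lipschitz test functions. As $\mu\to\infty$, the spectral theorem gives
\[
f_\mu\to f\ \text{ in }H^{1,2},\qquad F_\mu\to F\ \text{ in }L^2,\qquad\|\Delta f_\mu\|_{L^2}^2=o(\mu).
\]
The function $w=\Delta f_\mu-F_\mu\in H^{1,2}$ satisfies, weakly on $B$,
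\[
\Delta w=\mu(\Delta f_\mu-F)-\mu(F_\mu-F)=\mu w.
\]
Testing with $\eta^2w$ yields $\mu\int\eta^2w^2\leqslant\int|\nabla\eta|^2w^2=o(\mu)$. Hence $\Delta f_\mu\to\Delta f$ in $L^2_{\rm loc}(B)$.

Applying \eqref{hessL2} to differences shows that $\Hess f_\mu$ converges in $L^2_{\rm loc}(B)$ to a limit independent of the extension. We call this limit $\Hess f$. Statements (1) and (2) pass to the limit. So does \eqref{bochner} once it is rewritten by means of \eqref{parts}. Under the assumption of (3), \eqref{parts} holds for $f$ itself, which proves (3).
\end{proof}

\section{The isometric immersion into Hilbert space}\label{secmain}

This section proves Theorem \ref{thmmain}. Fix a $\Delta$-smooth isometric immersion $\Phi:U\to\HH$ and a point $x_\ast\in U$.

\subsection{Dimension and Hessian bounds}

\begin{lem}\label{lemhess}
There is an integer $n\geqslant1$ such that $\dim T_x=n$ a.e. in $U$. Moreover, there are $R,L>0$ with $8RL\leqslant1$ and an orthonormal basis of $\HH$ such that $u=(u_1,\ldots,u_n):=(\phi_1,\ldots,\phi_n)$ has the following properties on $B=B_R(x_\ast)$.
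\begin{enumerate}
\item[$(1)$] The map $u$ is $1$-Lipschitz, $u_j\in\mathcal D(B)$, and $\sum_j|\Hess u_j|^2\leqslant L^2$.
\item[$(2)$] The matrix $(g^{jk}):=(\langle\nabla u_j,\nabla u_k\rangle)$ is Lipschitz and $\frac34I_n\leqslant(g^{jk})\leqslant I_n$.
\item[$(3)$] $|du(Y)|^2\geqslant\frac34|Y|^2$ a.e. for every vector field $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any orthonormal basis and with a ball $B$ centered at $x_\ast$ on which $\Phi$ is Lipschitz and has a $\Lambda$-Lipschitz weak Laplacian. We shrink $B$ as needed. Set
\[
e_m=\sum_{i\leqslant m}|\nabla\phi_i|^2,\qquad e=\sum_i|\nabla\phi_i|^2=\dim T_x,\qquad H^2=\sum_i|\Hess\phi_i|^2.
\]
Summing the Caccioppoli inequalities
\[
\int\eta^2|\nabla\phi_i|^2\leqslant\int\big(4|\nabla\eta|^2\phi_i^2+2\eta^2|\phi_i\Delta\phi_i|\big)
\]
gives $e\in L^1_{\rm loc}(B)$. Then \eqref{hessL2} gives $H\in L^2_{\rm loc}(B)$.

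By \eqref{product} we have $|\nabla e_m|\leqslant2\sqrt{e_m}H$, so $|\nabla\sqrt{1+e_m}|\leqslant H$. Hence $\sqrt{1+e}\in H^{1,2}_{\rm loc}(B)$. This function takes countably many values, so its gradient vanishes by locality. By (A), $e$ is a finite constant $n$ near $x_\ast$. Since $U$ is connected, $n$ does not depend on $x_\ast$. If $n=0$, then $\dd(x_\ast,\cdot)$ is constant near $x_\ast$, which is impossible in a length space with more than one point.

Now sum \eqref{bochner} over $\phi_1,\ldots,\phi_m$ and let $m$ increase to $\dim\HH$. Since $e_m\to n$ in $L^2(B)$ and $|\nabla e_m|\leqslant2\sqrt nH$, the left hand side tends to $0$. Also $\sum_i|\nabla\Delta\phi_i|^2\leqslant n\Lambda^2$, because $\dim T_x=n$. We conclude that
\[
H^2\leqslant n(\Lambda+|K|)\leqslant L^2\quad\text{a.e.},
\]
for some $L>0$ independent of the basis.

Let $P=d\Phi\,(d\Phi)^\ast$. This is a.e. an orthogonal projection of rank $n$ in $\HH$, with matrix $(\langle\nabla\phi_i,\nabla\phi_j\rangle)$. By \eqref{product}, $|\nabla\langle P\xi,\xi'\rangle|\leqslant2L$ for unit vectors $\xi,\xi'$ with finitely many non-zero components. So by (A), $P$ has a representative near $x_\ast$ which is Lipschitz in the operator norm. Its values are still projections of rank $n$.

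Choose the basis so that its first $n$ vectors span the range of $P(x_\ast)$. Then $g^{jk}(x_\ast)=\delta^{jk}$, and (1) and (2) hold for small $R$. Finally, $(du)^\ast du$ and $du\,(du)^\ast=(g^{jk})$ have the same eigenvalues since $\dim T_x=n$. This gives (3).
\end{proof}

\subsection{Construction of bi-Lipschitz charts}

Set $B_\ast=B_{R/100}(x_\ast)$.

\begin{prop}\label{propbilip}
For all $x_0,y\in B_\ast$ we have $\dd(x_0,y)\leqslant3|u(x_0)-u(y)|$.
\end{prop}

\begin{proof}
On $B$ set $v=u-u(x_0)$ and $W=|v|^2/2$. By Lemma \ref{lemhess}, $W\in\mathcal D(B)$ and
\begin{equation}\label{gradW}
\tfrac34|v|^2\leqslant|\nabla W|^2\leqslant|v|^2,\qquad L|v|\leqslant\tfrac14\qquad\text{on }B.
\end{equation}
Extend $W$ to a Lipschitz function with bounded support, and put $h=(R-\dd(x_0,\cdot))_+$. Below, $\epsilon>0$ is small and the constants $C$ do not depend on it.

\textbf{Step 1} There is $f=f_\epsilon\in D(\Delta)$ such that
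\begin{equation}\label{viscous}
f-\epsilon\Delta f+\langle\nabla W,\nabla f\rangle=h,\qquad0\leqslant f\leqslant R,\qquad|\nabla f|\leqslant C\epsilon^{-1}\quad\text{on }X.
\end{equation}

The Riesz theorem gives $f\in H^{1,2}$ with
\[
\int\big(f\varphi+\epsilon\langle\nabla f,\nabla\varphi\rangle\big)e^{-W/\epsilon}=\int h\varphi\,e^{-W/\epsilon},\qquad\forall\varphi\in H^{1,2}.
\]
Testing with $f_-$ and $(f-R)_+$ gives $0\leqslant f\leqslant R$. Replacing $\varphi$ by $e^{W/\epsilon}\varphi$ gives the equation. The function $F=(\mu-\Delta)f\in L^2$ therefore solves
\[
F+\epsilon^{-1}\langle\nabla W,\nabla\mathsf R_\mu F\rangle=\mu f+\epsilon^{-1}(h-f).
\]
Take $\mu=C\epsilon^{-2}$ with $C$ large. By \eqref{res}, the second term on the left is an operator in $F$ of norm at most $1/2$, for both the $L^2$ and the $L^\infty$ norms. The Neumann series gives $\|F\|_{L^\infty}\leqslant C\epsilon^{-2}$, and \eqref{res} gives the gradient bound.

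\textbf{Step 2} A differential inequality for $q:=|\nabla f|^2$.

By Step 1, $f\in\mathcal D(B)$. Since $\langle\nabla W,\nabla f\rangle=\sum_jv_j\langle\nabla u_j,\nabla f\rangle$ on $B$, Lemma \ref{lemlocal} shows that $\Delta f\in H^{1,2}_{\rm loc}(B)$. Using Lemma \ref{lemhess} and \eqref{gradW}, we get
\[
\begin{aligned}
\epsilon\langle\nabla\Delta f,\nabla f\rangle
&=q-\langle\nabla h,\nabla f\rangle+|du(\nabla f)|^2+\sum_jv_j\Hess u_j(\nabla f,\nabla f)+\tfrac12\langle\nabla W,\nabla q\rangle\\
&\geqslant\tfrac32q-\sqrt q+\tfrac12\langle\nabla W,\nabla q\rangle.
\end{aligned}
\]
Assume $6\epsilon|K|\leqslant1$. Since $2\sqrt q\leqslant\frac43q+\frac34$, the inequality \eqref{bochner} yields
\begin{equation}\label{subsol}
\frac43\int\varphi\Big(q-\frac9{16}\Big)\leqslant-\epsilon\int\langle\nabla\varphi,\nabla q\rangle-\int\varphi\langle\nabla W,\nabla q\rangle
\end{equation}
for all non-negative $\varphi\in H^{1,2}\cap L^\infty$ supported inside $B$.

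\textbf{Step 3} The function $w:=(q-\frac9{16})_+$ tends to $0$ in $L^1(B_{R/12}(x_0))$ as $\epsilon\to0$.

Let $\Theta=\dd(x_0,\cdot)+2|v|$, which is $3$-Lipschitz on $B$. By \eqref{gradW},
\[
\langle\nabla W,\nabla\Theta\rangle\geqslant-|\nabla W|+2|\nabla W|^2/|v|\geqslant0
\]
where $v\neq0$, while $\nabla W=0$ a.e. where $v=0$. Let $\eta=\zeta\circ\Theta$, where $\zeta$ is Lipschitz, non-increasing and zero on $[R/2,\infty)$. Then $\eta$ is supported inside $B$ and $\langle\nabla W,\nabla\eta^2\rangle\leqslant0$.

Fix an integer $p\geqslant2$ with $p\geqslant3\|\Delta W\|_{L^\infty(B)}$, and take $\varphi=\eta^2w^{p-1}$ in \eqref{subsol}. The left hand side is $\frac43\int\eta^2w^p$. By Young's inequality, the first term on the right is at most $\epsilon\int|\nabla\eta|^2w^p$. The second term equals
\[
-\frac1p\int\eta^2\langle\nabla W,\nabla w^p\rangle=\frac1p\int w^p\big(\eta^2\Delta W+\langle\nabla W,\nabla\eta^2\rangle\big)\leqslant\frac13\int\eta^2w^p.
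\]
Thus $\int\eta^2w^p\leqslant\epsilon\int|\nabla\eta|^2w^p$, and so
\[
\int_{B\cap\{\Theta<s\}}w^p\leqslant\frac{9\epsilon}{(s'-s)^2}\int_{B\cap\{\Theta<s'\}}w^p,\qquad0<s<s'\leqslant R/2.
\]
Apply this $2p+1$ times, with equally spaced levels between $R/4$ and $R/2$. Since $w^p\leqslant C\epsilon^{-2p}$ by \eqref{viscous}, we get $\int_{B\cap\{\Theta<R/4\}}w^p\leqslant C\epsilon$. The domain of this integral contains $B':=B_{R/12}(x_0)$.

\textbf{Step 4} Passage to the limit.

Along a sequence $\epsilon\to0$, $f_\epsilon$ and $\nabla f_\epsilon$ converge weakly in $L^2(B')$ to some $f_0\in H^{1,2}_{\rm loc}(B')$ and to $\nabla f_0$. By Step 3 and \eqref{viscous},
\[
|\nabla f_0|\leqslant\tfrac34,\qquad f_0+\langle\nabla W,\nabla f_0\rangle=h\qquad\text{a.e. in }B'.
\]
By (A), $f_0$ is $\frac34$-Lipschitz on $B_{R/36}(x_0)$, a ball which contains $y$. By \eqref{gradW} and continuity, $|f_0-h|\leqslant\frac34|v|$ everywhere on this ball. Since $v(x_0)=0$,
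\[
\dd(x_0,y)=h(x_0)-h(y)\leqslant\tfrac34\dd(x_0,y)+\tfrac34|v(y)|.\qedhere
\]
\end{proof}

\begin{lem}\label{lemopen}
The set $\Omega:=u(B_\ast)$ is open in $\RR^n$.
\end{lem}

\begin{proof}
Let $D\subset B_\ast$ be a closed ball with center $x_0$ and radius $s>0$. By Proposition \ref{propbilip} and completeness, $u(D)$ is closed. Suppose that $z\notin u(D)$ and $|z-u(x_0)|<s/12$.

The function $\psi=|u-z|^2$ has a positive lower bound on $D$, has bounded Laplacian, and satisfies $|\nabla\psi|^2\geqslant3\psi$. Hence $\Delta e^{-A\psi}>0$ a.e. on $B_s(x_0)$ for large $A$. On $D\setminus B_{s/2}(x_0)$ we have $|u-z|\geqslant s/6-s/12=s/12$. So $\varphi=(e^{-A\psi}-e^{-A(s/12)^2})_+$, restricted to $D$, is supported inside $B_s(x_0)$ and is positive near $x_0$. This gives the contradiction
\[
0<\int\varphi\,\Delta e^{-A\psi}=-\int|\nabla\varphi|^2.\qedhere
\]
\end{proof}

We now identify $B_\ast$ with $\Omega$ through the bi-Lipschitz map $u$. We write $(g_{jk})$ for the inverse of $(g^{jk})$ and sum over repeated indices.

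\begin{lem}\label{lemchart}
On $\Omega$ we have $\mm=\theta\mathcal L^n$, where $\theta$ is positive and locally Lipschitz. Every locally Lipschitz function $\varphi$ satisfies $\nabla\varphi=\partial_j\varphi\,\nabla u_j$ a.e. Moreover,
\begin{equation}\label{metric}
g_{jk}=\langle\partial_j\Phi,\partial_k\Phi\rangle\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$ the chain rule gives $\partial_j\varphi=g_{jk}\langle\nabla u_k,\nabla\varphi\rangle$. Therefore
\[
\Big|\int\partial_j\varphi\,\mathrm d\mm\Big|=\Big|\int\varphi\big(g_{jk}\Delta u_k+\langle\nabla g_{jk},\nabla u_k\rangle\big)\,\mathrm d\mm\Big|\leqslant C\int|\varphi|\,\mathrm d\mm.
\]
So the Euclidean mollifications $\theta_\delta>0$ of $\mm$ satisfy $|\partial_j\log\theta_\delta|\leqslant C$. Letting $\delta\to0$ proves the first claim. The chain rule then extends to locally Lipschitz $\varphi$ by mollification and the closedness of the gradient. In particular $\partial_j\Phi=d\Phi(g_{jk}\nabla u_k)$, and \eqref{metric} follows because $d\Phi$ is isometric.
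\end{proof}

\subsection{Smoothness}

\begin{proof}[Proof of Theorem \ref{thmmain} in the smooth case]
Let $\psi=\langle\Delta^l\Phi,\xi\rangle$ with $l\geqslant0$ and $|\xi|=1$. By Lemma \ref{lemchart}, $\partial_j(\theta g^{jk}\partial_k\psi)=\theta\Delta\psi$ weakly in $\Omega$. In particular,
\begin{equation}\label{theta}
\partial_j(\theta g^{jk})=\theta\,\Delta u_k.
\end{equation}
The coefficients are locally Lipschitz, so $\psi\in W^{2,2}_{\rm loc}(\Omega)$ by \cite[Theorem 8.8]{GT01}. Using \eqref{theta}, we obtain
\begin{equation}\label{pde}
g^{jk}\partial_j\partial_k\psi+(\Delta u_j)\,\partial_j\psi=\langle\Delta^{l+1}\Phi,\xi\rangle\quad\text{a.e. in }\Omega.
\end{equation}

Fix $\alpha\in(0,1)$. The coefficients and the right hand side of \eqref{pde} are locally Lipschitz, so $\psi\in C^{2,\alpha}_{\rm loc}$ by \cite[Theorem 9.19]{GT01}. The interior Schauder estimates are uniform in $\xi$. A map into $\HH$ whose components along all unit vectors are uniformly bounded in $C^{m,\alpha}$ is itself of class $C^{m,\alpha}$. Thus $\Delta^l\Phi\in C^{2,\alpha}_{\rm loc}$ for every $l$.

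Suppose that all the maps $\Delta^l\Phi$ are in $C^{m,\alpha}_{\rm loc}$. By \eqref{metric}, the coefficients of \eqref{pde} are in $C^{m-1,\alpha}_{\rm loc}$. Schauder theory then puts all the $\Delta^l\Phi$ in $C^{m+1,\alpha}_{\rm loc}$. By induction, the maps $\Delta^l\Phi$ and the functions $g_{jk}$ are smooth. So is $\theta$, since \eqref{theta} gives
\begin{equation}\label{logtheta}
\partial_j\log\theta=g_{jk}\big(\Delta u_k-\partial_ig^{ik}\big).
\end{equation}

Every chart constructed in this way is a linear projection of $\Phi$, so the transition maps are smooth. Hence $U$ is a smooth $n$-manifold with the smooth metric $g=\Phi^\ast g_\HH$, and $\mm=e^{-V}\mathrm{vol}_g$ with $V$ smooth.

By Lemma \ref{lemchart}, $|\nabla\varphi|=|d\varphi|_g$ a.e. for locally Lipschitz $\varphi$. Taking $\varphi=\dd(x,\cdot)$ gives $\dd\leqslant\dd_g$. Taking $\varphi=\dd_g(x,\cdot)$ and using (A) gives $\dd_g\leqslant\dd$ on small balls. Finally $\Delta\Phi=\Delta_g\Phi-d\Phi(\nabla V)$, and the mean curvature vector $\Delta_g\Phi$ is normal to the immersion. This proves \eqref{weight}.

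For the converse, take a smooth isometric embedding into a Euclidean space, given by Nash's theorem (see \cite{HH06}). It is $\Delta$-smooth because $\Delta=\Delta_g-\langle\nabla V,\nabla\cdot\rangle$ on $U$.
\end{proof}

\subsection{Analyticity}

\begin{proof}[Proof of Theorem \ref{thmmain} in the analytic case]
Assume that $\Phi$ is $\Delta$-analytic. After translating $\Phi$ we have $u(x_\ast)=0$, and we recall that $g_{jk}(0)=\delta_{jk}$. It suffices to show that $\Phi$ and $\Delta\Phi$ are analytic near $0\in\Omega$. Indeed, after shrinking the charts, the transition maps are then analytic, and so are $g$ and $V$ by \eqref{metric} and \eqref{logtheta}.

\textbf{Step 1} A closed equation in $n+1$ variables.

For $y=(z,\tau)\in\RR^n\times\RR$ near $0$, define
\[
\Psi(z,\tau)=\sum_{l=0}^\infty\frac{(-1)^l\tau^{2l}}{(2l)!}\big(\Delta^l\Phi(z),\Delta^{l+1}\Phi(z)\big)\in\HH\oplus\HH.
\]
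The series converges uniformly. By \eqref{pde}, in the sense of distributions,
\[
\partial_\tau^2\Psi+g^{jk}\partial_j\partial_k\Psi+(\Delta u_j)\,\partial_j\Psi=0.
\]
Hence $\Psi$ is smooth. By \eqref{metric}, $g^{jk}(z)$ is an analytic function of $\partial_z\Psi(z,0)$, and $\Delta u_j(z)$ is a component of $\Psi(z,0)$.

Let $\mathbb B$ be the unit ball of $\RR^{n+1}$ and $\Delta_0$ its flat Laplacian. For small $r>0$ put
\[
Z(y)=r^{-1}\big(\Psi(ry)-\Psi(0)\big)-D\Psi(0)y.
\]
Then $\|Z\|_{C^2(\mathbb B)}\leqslant Cr$, where from now on $C$ is independent of $r$, and
\begin{equation}\label{eqZ}
\Delta_0Z=\Gamma^{jk}\big(\partial_zZ(z,0)\big)\partial_j\partial_kZ+r\beta^j\big(z,Z(z,0)\big)\big(\partial_jZ+\partial_j\Psi(0)\big).
\end{equation}
Let $\mathbb E$ be the complexification of $\HH\oplus\HH$. Extending the inner product bilinearly, we see that $\Gamma^{jk}$ is holomorphic near $0\in\mathbb E^n$, is independent of $r$, and vanishes at $0$. The functions $\beta^j$ are affine, with coefficients bounded independently of $r$.

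\textbf{Step 2} Introduction of a parameter.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ near $0$ and vanishes on $[1/2,\infty)$. For $s\in\RR^n$ with $|s|<r$, the map
\[
\kappa_s(z,\tau)=\big(z+\chi(|z|)\chi(|\tau|)s,\ \tau\big)
\]
is a diffeomorphism of $\mathbb B$ equal to the identity near $\partial\mathbb B$. Put $D^s=((D\kappa_s)^{\mathsf T})^{-1}D$, so that $(DZ)\circ\kappa_s=D^s(Z\circ\kappa_s)$. The coefficients of $D^s$ extend holomorphically to $s\in\mathbb C^n$, $|s|<r$, and they differ from those of $D$ by $O(r)$ in $C^1(\mathbb B)$.

Write $s'=\chi(|\tau|)s$. The projection of $\kappa_s(z,\tau)$ to $\{\tau=0\}$ is $\kappa_{s'}(z,0)$. Composing \eqref{eqZ} with $\kappa_s$ therefore shows that the family $Y_s=Z\circ\kappa_s$ solves $\Delta_0Y_s=\mathcal N(Y)_s$, where
\[
\begin{aligned}
\mathcal N(Y)_s:={}&\Big(\Delta_0-\sum_{i=1}^{n+1}D^s_iD^s_i\Big)Y_s+\Gamma^{jk}\big((D^{s'}_zY_{s'})(z,0)\big)D^s_jD^s_kY_s\\
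&+r\beta^j\big(z+\chi(|z|)s',Y_{s'}(z,0)\big)\big(D^s_jY_s+\partial_j\Psi(0)\big).
\end{aligned}
\]
Since $Y_s=Z$ on $\partial\mathbb B$, this family is a fixed point of
\[
\mathcal S(Y)_s:=Z+\mathcal G\big(\mathcal N(Y)_s-\Delta_0Z\big),
\]
where $\mathcal G$ is the inverse of $\Delta_0$ with zero boundary values.

\textbf{Step 3} Contraction.

Fix $p>n+1$. The operator $\mathcal G:L^p(\mathbb B;\mathbb E)\to W^{2,p}(\mathbb B;\mathbb E)$ is bounded. This follows from \cite[Section 9.6]{GT01} and the Marcinkiewicz-Zygmund theorem, by which a bounded operator on $L^p$ extends boundedly to Hilbert-valued functions. Also $W^{2,p}(\mathbb B;\mathbb E)\subset C^1(\overline{\mathbb B};\mathbb E)$.

Let $\mathcal X_\RR$ be the Banach space of bounded continuous maps from $\{s\in\RR^n:|s|<r\}$ to $W^{2,p}(\mathbb B;\mathbb E)$, with the supremum norm. Let $\mathcal X_{\mathbb C}$ be the analogous space of bounded holomorphic maps on $\{s\in\mathbb C^n:|s|<r\}$.

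Since $|s'|\leqslant|s|$, the functions $Y_{s'}(z,0)$ and $(D_z^{s'}Y_{s'})(z,0)$ of $(z,\tau)$ are bounded by $C\|Y\|$. As elements of $C^0(\overline{\mathbb B})$ they depend continuously on $s$ if $Y\in\mathcal X_\RR$, and holomorphically if $Y\in\mathcal X_{\mathbb C}$. So $\mathcal S$ is defined on the closed ball of radius $\sqrt r$ of either space and takes values in the same space. Using $\Gamma^{jk}(0)=0$, we get on this ball
\[
\|\mathcal S(Y)\|\leqslant Cr,\qquad\|\mathcal S(Y)-\mathcal S(\tilde Y)\|\leqslant C\sqrt r\,\|Y-\tilde Y\|.
\]
For small $r$, $\mathcal S$ has a unique fixed point in each of the two balls.

The holomorphic fixed point restricts to a fixed point in $\mathcal X_\RR$. This restriction must be $(Z\circ\kappa_s)_s$, whose norm is at most $Cr$. Hence $s\mapsto Z(\kappa_s(0))=Z(s,0)$ is analytic. So $(\Phi,\Delta\Phi)=\Psi(\cdot,0)$ is analytic near $0$.

For the converse, the Janet-Cartan theorem (see \cite{HH06}) gives local analytic isometric embeddings into a Euclidean space. They are $\Delta$-analytic by the Cauchy estimates.
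\end{proof}

\section{The heat kernel mapping into $L^2$ space}

The use of (C) to bound the heat kernel is well known; see for instance \cite{Tam19}.

\begin{lem}\label{lemheat}
For each $t>0$, the map $\Phi_t:X\to L^2(\mm)$ is well defined, non-constant and $\Delta$-analytic.
\end{lem}

\begin{proof}
Let $B$ be a ball. Integrating (C) over $y\in B$ gives $\|\hh_tf\|_{L^\infty(B)}\leqslant C(B,t)\|f\|_{L^2}$, first for bounded $f$ and then for all $f\in L^2$. By (B),
\[
|\nabla\hh_tf|\leqslant e^{|K|t/2}\,\hh_{t/2}|\nabla\hh_{t/2}f|\leqslant C(B,t)\|f\|_{L^2}\quad\text{a.e. in }B.
\]
By (A), $\hh_tf$ has a continuous representative whose Lipschitz norm on each ball is at most $C\|f\|_{L^2}$. Since $\langle\Phi_t(x),f\rangle=\hh_tf(x)$, the map $\Phi_t$ takes values in $L^2$ and is Lipschitz on balls. It is not constant, because $\hh_t$ is injective and $\dim L^2>1$.

The self-adjoint operator $A_k=\Delta^k\hh_{t/2}$ on $L^2$ has norm at most $k!(2/t)^k$. From $\Delta^k\hh_tf=\hh_{t/2}A_kf$ we get $\Delta^k\Phi_t=A_k\circ\Phi_{t/2}$, which proves $\Delta$-analyticity.
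\end{proof}

In particular $\rho$ has the continuous representative $\rho(x,y,2t)=\langle\Phi_t(x),\Phi_t(y)\rangle$.

\begin{proof}[Proof of Theorem \ref{thmheat}]
Statement (1) follows from Lemma \ref{lemheat} and Theorem \ref{thmmain}. For (2) we may thus work on a smooth weighted manifold, where every $\Phi_t$ is smooth by elliptic regularity.

\textbf{Step 1} We have $\inf\mathcal T=0$.

For unit tangent vectors $v,w$, possibly at different points, let $\delta(t)=g_t(v,v)-g_t(w,w)$. This function vanishes on $\mathcal T$. It is analytic, because $g_t(v,v)=\|\hh_{t-s}\,d\Phi_s(v)\|_{L^2}^2$ for $t>s$. So $\delta\equiv0$ if $\mathcal T$ accumulates in $(0,\infty)$; compare \cite[Theorem 1.5]{Hu22}.

If $X$ is compact, then $\delta(t)=\sum_\mu a_\mu e^{-2\mu t}$, where $\mu$ runs over the distinct eigenvalues. A first non-zero term would dominate as $t\to\infty$. So $\delta\equiv0$ also if $X$ is compact and $\mathcal T$ is unbounded.

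In both cases $\mathcal T=(0,\infty)$, since no $\Phi_t$ is constant. In the only remaining case, $\mathcal T$ accumulates at $0$.

\textbf{Step 2} $V$ is constant and $g$ is Einstein.

The short time expansion of $\rho$ near the diagonal is local, so it holds locally uniformly on a complete weighted manifold, and it may be differentiated (see \cite[Chapter 2]{BGV92}, and \cite[Section 3]{HZ25} for the weighted case). Since $g_t=d_xd_y\rho(x,y,2t)|_{y=x}$, its leading term gives
\[
4t(8\pi t)^{\frac n2}g_t\to e^Vg\quad\text{pointwise as }t\downarrow0.
\]
Letting $t\to0$ in $\mathcal T$ shows that $V$ is constant. We normalize $V=0$. Then \eqref{BBG} shows that $\mathrm{Ric}_g-\frac12\mathrm{Scal}_g\,g$ is a constant multiple of $g$. This finishes the proof if $n\neq2$.

Let $n=2$ and $p(x,T)=\rho(x,x,T)$. At $T=2t$, the symmetry of $\rho$ gives
\[
\langle\Delta\Phi_t,d\Phi_t\rangle=\tfrac12d(\partial_Tp),\qquad\tfrac12\Delta p=\mathrm{tr}\,g_t+\partial_Tp.
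\]
By \eqref{weight}, both $\partial_Tp$ and $\Delta p$ are independent of $x$ when $t\in\mathcal T$. In terms of the Gauss curvature $\kappa$,
\[
4\pi p=T^{-1}+\frac\kappa3+\frac T{15}(\kappa^2+\Delta\kappa)+O(T^2).
\]
Hence $\kappa^2+\Delta\kappa$ and $\Delta\kappa$ are constant, and so is $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corharm}]
By Theorem \ref{thmheat} it suffices to show that every $t>0$ lies in $\mathcal T$. By assumption, $|\Phi_t(x)-\Phi_t(y)|=\omega(\dd(x,y))$ for some function $\omega$. Take a curve $\gamma$ parametrized by arclength, and a parameter at which its metric speed is $1$ and $\Phi_t\circ\gamma$ is differentiable. This shows that $c=\lim_{r\downarrow0}\omega(r)/r$ exists. Hence $|(\Phi_t\circ\gamma)'|=c|\dot\gamma|$ a.e. for every Lipschitz curve $\gamma$. So $\Phi_t$ is $c$-Lipschitz, and $c>0$.

Let $f$ be a test function. By \cite{AT14}, $\nabla f$ has a regular Lagrangian flow $(F_s)_{s\in[0,1]}$. It satisfies $(F_s)_\sharp\mm\leqslant C\mm$. Almost every trajectory has metric speed $|\nabla f|\circ F_s$, and $\frac{d}{ds}\phi\circ F_s=\langle\nabla\phi,\nabla f\rangle\circ F_s$ a.e. for each component $\phi$ of $\Phi_t$.

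Thus the integrable function $E=c^2|\nabla f|^2-|d\Phi_t(\nabla f)|^2$ satisfies $E\circ F_s=0$ a.e., for a.e. $s$. Since $E\circ F_s\to E$ in $L^1$ as $s\to0$, we get $E=0$. Test functions are dense in $H^{1,2}$, so $c^{-1}\Phi_t$ is an isometric immersion.
\end{proof}

\section{Examples}

\subsection{A weighted torus with an isometric heat kernel mapping}

Let $\mathbb S^1=\RR/2\pi\mathbb Z$. For positive functions $a(x),b(x)$ on $\mathbb S^1$, equip $\mathbb S^1\times\mathbb S^1$ with
\[
g=a^{-1}dx^2+b^{-1}dy^2,\qquad\mm=dx\,dy=\sqrt{ab}\ \mathrm{vol}_g.
\]
Then $\Delta=\partial_xa\partial_x+b\,\partial_y^2$, and by symmetry $g_t=G_1(x)dx^2+G_2(x)dy^2$. Put $T=2t$. When $a=b=1$, both $G_1$ and $G_2$ equal
\[
\gamma(T):=(2\pi)^{-2}\sum_{\xi\in\mathbb Z^2}\xi_1^2e^{-T|\xi|^2}.
\]
The equation $g_t=\gamma(T)g$ says that $(a,b)$ is a fixed point of
\[
\mathcal K_T(a,b):=\Big(\frac{a^2G_1}{\gamma(T)},\ \frac{\gamma(T)}{G_2}\Big).
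\]
We need a smooth positive fixed point for which $ab$ is not constant.

\begin{lem}\label{lemK}
Let $T$ range over a compact subinterval of $(0,\infty)$. On a neighborhood of $(1,1)$ in $C^0(\mathbb S^1)^2$, $\mathcal K_T$ extends to a bounded map into $C^{0,1/2}(\mathbb S^1)^2$ which is analytic in $(a,b,T)$. Its fixed points are smooth.
\end{lem}

\begin{proof}
Allow $a,b$ to be complex valued and continuous, with $|a-1|,|b-1|<1/2$. For $l\in\mathbb Z$, let $L_l=-\partial_xa\partial_x+l^2b$ be defined by its form on $H^1(\mathbb S^1)$. Its numerical range lies in $\{|\arg\lambda|\leqslant\pi/6,\ \mathrm{Re}\,\lambda\geqslant l^2/2\}$. On the boundary of the $1$-neighborhood of this set, $(\lambda-L_l)^{-1}:L^2\to H^1$ is holomorphic in $(a,b)$ and has norm at most $C(1+|\lambda|)$. By Cauchy's formula, the operators $L_l^me^{-tL_l}:L^2\to H^1$ are holomorphic in $(a,b,t)$, with norm at most $C_me^{-cl^2}$ for some $c>0$.

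For $w\in L^2$, the functions $\varphi_m=L_l^me^{-tL_l}w$ and $\psi_m=a\varphi_m'$ satisfy
\begin{equation}\label{ode}
\varphi_m'=\psi_m/a,\qquad\psi_m'=l^2b\,\varphi_m-\varphi_{m+1}.
\end{equation}
So the operators $w\mapsto\psi_m$ are also holomorphic, and obey the same bound from $L^2$ to $H^1$ after decreasing $c$. Since $H^1\subset C^{0,1/2}$, the operators $w\mapsto\varphi_0$ and $w\mapsto\psi_0$ have kernels $r_l,\tilde r_l\in C^{0,1/2}(\mathbb S^1;L^2)$. For smooth positive $a,b$, Parseval's identity in $y$ gives
\begin{equation}\label{Gsum}
a^2G_1(x)=\frac1{2\pi}\sum_l\int\tilde r_l(x,x')^2\,\mathrm dx',\qquad G_2(x)=\frac1{2\pi}\sum_ll^2\int r_l(x,x')^2\,\mathrm dx'.
\end{equation}
These series define the required extension, as $G_2$ stays away from $0$ near $(1,1)$.

If $a,b\in C^{j,1/2}$, then \eqref{ode} bounds $\varphi_m$ and $\psi_m$ in $C^{j+1,1/2}$ by $C_{j,m}e^{-cl^2/2}\|w\|_{L^2}$. By \eqref{Gsum}, $\mathcal K_T(a,b)\in C^{j+1,1/2}$. Hence fixed points are smooth.
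\end{proof}

We next linearize at $(1,1)$. For $k\in\mathbb Z$ and $\xi\in\mathbb Z^2$, put $\xi'=\xi+(k,0)$ and $P_\xi=(\xi_1\xi_1',\xi_2^2)^{\mathsf T}$. Under the variation $(\dot a,\dot b)=ve^{ikx}$ with $v\in\mathbb C^2$, the variation of $-\Delta$ sends the Fourier mode $\xi$ to $P_\xi^{\mathsf T}v$ times the mode $\xi'$. Recall that $g_t$ is the mixed second derivative of $\rho(\cdot,\cdot,T)$ on the diagonal. Duhamel's formula thus gives $(\dot G_1,\dot G_2)=-\gamma(T)S_k(T)ve^{ikx}$, where
\begin{equation}\label{Sk}
S_k(T)=\frac{T}{(2\pi)^2\gamma(T)}\int_0^1\sum_{\xi\in\mathbb Z^2}e^{-T(s|\xi|^2+(1-s)|\xi'|^2)}P_\xi P_\xi^{\mathsf T}\,\mathrm ds=S_{-k}(T).
\end{equation}
With $Q_k(T)=S_k(T)-I_2$ and $J=\mathrm{diag}(1,-1)$, it follows that
\begin{equation}\label{linear}
\big(I-D\mathcal K_T(1,1)\big)(v\cos kx)=JQ_k(T)v\,\cos kx.
\end{equation}
The variations which keep $ab$ constant correspond to $v_0=(1,-1)^{\mathsf T}$.

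\begin{lem}\label{lemQ}
There is an analytic family of symmetric matrices $Q(z)$, $z\geqslant0$, with the following properties.
\begin{enumerate}
\item[$(1)$] $\sup_k|Q_k(T)-Q(k^2T)|\to0$ as $T\downarrow0$.
\item[$(2)$] $\det Q(z)>0$ for small $z>0$, and $Q(z)\to J$ as $z\to\infty$.
\item[$(3)$] $Q(z)v_0\neq0$ for all $z>0$.
\end{enumerate}
Moreover, $Q_0(T)$ is positive definite for small $T>0$.
\end{lem}

\begin{proof}
For $k\geqslant0$ set $z=k^2T$, $\sigma=s(1-s)$ and $\zeta=\sqrt T(\xi+(1-s)(k,0))$. The exponent in \eqref{Sk} is $-|\zeta|^2-\sigma z$, and
\[
TP_\xi=\big(\zeta_1^2+(2s-1)\sqrt z\,\zeta_1-\sigma z,\ \zeta_2^2\big)^{\mathsf T}.
\]
The entries of $T^2P_\xi P_\xi^{\mathsf T}$ are polynomials in $\zeta$ with coefficients bounded by $C(1+z+\sigma^2z^2)$. The integral $\int_0^1(1+z+\sigma^2z^2)e^{-\sigma z}\,\mathrm ds$ is bounded uniformly in $z\geqslant0$. As $T\to0$, the Riemann sums of a monomial times $e^{-|\zeta|^2}$ over translates of $\sqrt T\mathbb Z^2$ converge to its integral, uniformly in the translate.

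Evaluating the Gaussian moments therefore proves (1), with
\[
Q(z)=\begin{pmatrix}(\frac32+z)F_0-6zF_1+2z^2F_2-1&\ \frac12F_0-zF_1\\[2pt]\frac12F_0-zF_1&\ \frac32F_0-1\end{pmatrix},\qquad F_j(z)=\int_0^1\sigma^je^{-\sigma z}\,\mathrm ds.
\]

As $z\to\infty$ we have $F_j\sim2\,j!\,z^{-j-1}$, so $Q(z)\to J$. Since $\int_0^1\sigma\,\mathrm ds=\frac16$ and $\int_0^1\sigma^2\,\mathrm ds=\frac1{30}$, near $z=0$ we have
\[
Q(z)=\Big(\frac12-\frac z4\Big)\begin{pmatrix}1&1\\1&1\end{pmatrix}+z^2\begin{pmatrix}1/8&1/24\\1/24&1/40\end{pmatrix}+O(z^3).
\]
Thus $\det Q(z)=z^2/30+O(z^3)$, which proves (2).

Integrating $\frac{d}{ds}\big((1-2s)e^{-\sigma z}\big)$ over $[0,1]$ gives $(2+z)F_0-4zF_1=2$. Hence
\[
v_0^{\mathsf T}Q(z)v_0=(2+z)F_0-4zF_1+2z^2F_2-2=2z^2F_2>0,
\]
which proves (3).

Finally let $\ell(T)=\log\sum_{j\in\mathbb Z}e^{-Tj^2}$, so that $\ell'<0$. By \eqref{Sk}, the diagonal entries of $S_0(T)$ are $-T(\ell''+\ell'^2)/\ell'$ and the off-diagonal entries are $-T\ell'$. The eigenvalue of $Q_0(T)$ on $(1,1)^{\mathsf T}$ tends to $1$ by (1). Its eigenvalue on $v_0$ is $-(T\ell')'/\ell'$. By Poisson summation,
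\[
\ell(T)=\frac12\log\frac\pi T+\log\sum_{j\in\mathbb Z}e^{-\pi^2j^2/T}.
\]
So $(T\ell')'=2\pi^4T^{-3}e^{-\pi^2/T}(1+o(1))$, which is positive for small $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtorus}]
\textbf{Step 1} Choice of the parameters.

By Lemma \ref{lemQ}, the analytic function $\det Q$ has finitely many zeros in $[0,\infty)$ and changes sign. Let $z_\ast>0$ be its last sign change. Choose $\tau_-<z_\ast<\tau_+$ such that $4\tau_->z_\ast$, $\det Q(\tau_-)>0$, and none of the numbers $j^2\tau_\pm$ with $j\geqslant1$ is a zero of $\det Q$. Then all the numbers $\det Q(j^2\tau_\pm)$, $j\geqslant1$, are negative except $\det Q(\tau_-)$, and they are bounded away from $0$. Also $\inf_{z\geqslant\tau_-}|Q(z)v_0|>0$.

Fix a large integer $M$ and set $T_\pm=\tau_\pm/M^2$. By Lemma \ref{lemQ}:
\begin{enumerate}
\item[(i)] $\det Q_0(T)>0$ for $T\in[T_-,T_+]$;
\item[(ii)] $\det Q_M(T_-)>0>\det Q_M(T_+)$, and $\det Q_{jM}(T_\pm)<0$ for $j\geqslant2$;
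\item[(iii)] $Q_{jM}(T)v_0\neq0$ for $j\geqslant1$ and $T\in[T_-,T_+]$.
\end{enumerate}

\textbf{Step 2} Existence of non-trivial fixed points.

Let $\mathcal E$ be the Banach space of pairs of real, continuous, even, $2\pi/M$-periodic functions. By symmetry and Lemma \ref{lemK}, $\mathcal K_T$ is a compact $C^1$ map from a neighborhood of $(1,1)$ in $\mathcal E$ to $\mathcal E$.

We use the Leray-Schauder index formula (see \cite[Chapter 2]{D85}). It states that if $I-D\mathcal K_T(1,1)$ is injective, then the degree of $I-\mathcal K_T$ on small balls about $(1,1)$ is $(-1)^\nu$. Here $\nu$ is the total algebraic multiplicity of the eigenvalues of $D\mathcal K_T(1,1)$ in $(1,\infty)$.

By \eqref{linear} and the density of trigonometric polynomials, $D\mathcal K_T(1,1)$ commutes with the projections onto the Fourier modes. So by (i) and (ii) the formula applies at $T_\pm$, and the degree there is
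\[
\prod_{j\geqslant0}\mathrm{sign}\det\big(JQ_{jM}(T_\pm)\big).
\]
The factors with $j\geqslant2$ equal $1$, and only the factor $j=1$ differs between $T_-$ and $T_+$. By the homotopy invariance of the degree, every small sphere about $(1,1)$ contains a fixed point of $\mathcal K_T$ for some $T\in[T_-,T_+]$. We obtain times $T_i\to T_\ast$ and fixed points $(a_i,b_i)\neq(1,1)$ of $\mathcal K_{T_i}$ converging to $(1,1)$. They are positive for large $i$, and smooth by Lemma \ref{lemK}.

\textbf{Step 3} The weight is not constant.

Suppose that $a_ib_i$ is constant for infinitely many $i$, and pass to these indices. Let $w_i$ be $(a_i-1,b_i-1)$ divided by its norm. Then $w_i=D\mathcal K_{T_\ast}(1,1)w_i+o(1)$. By compactness, a subsequence converges to a non-zero element $(\alpha,\beta)$ of the kernel of $I-D\mathcal K_{T_\ast}(1,1)$. Since $a_ib_i$ is constant, $\alpha+\beta$ is constant.

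Thus for $j\geqslant1$, the coefficient of $\cos jMx$ in $(\alpha,\beta)$ is a multiple of $v_0$. It vanishes by \eqref{linear} and (iii). The constant coefficient vanishes by (i). So $(\alpha,\beta)=0$, a contradiction.

For large $i$, the pair $(a_i,b_i)$ therefore defines a smooth weighted torus with $V=-\frac12\log(a_ib_i)$ non-constant and $T_i/2\in\mathcal T$.
\end{proof}

Like every closed smooth weighted surface, this torus is an $\RCD(K,N)$ space for each $N>2$ and a suitable $K$.

\subsection{The assumptions of Theorem \ref{thmmain} and Corollary \ref{coreigen}}

\begin{exmp}
Non-constant weights do occur in Corollary \ref{coreigen}. Let $\Phi:M^n\to\RR^m$ be a self-shrinker, normalized so that its mean curvature vector is $-\Phi^\perp$. For $\mm=e^{-|\Phi|^2/2}\mathrm{vol}_g$ we have $\Delta\Phi=-\Phi$. The Gaussian space is a non-compact example, and the non-circular closed curves of Abresch-Langer \cite{AL86} are compact examples.
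\end{exmp}

\begin{exmp}
The lower curvature bound cannot be dropped. Pull back the round metric by a double cover $\mathbb S^2\to\mathbb S^2\subset\RR^3$ branched at two points. Since points have zero capacity, the covering map is an isometrically immersing eigenmap. The space has two cone points of angle $4\pi$.
\end{exmp}

\begin{exmp}
In Theorem \ref{thmmain} it is not enough to assume that $\Delta^k\Phi\in L^p_{\rm loc}$ for all $k$ and all $p<\infty$. The half line $[0,\infty)$ with the log-concave measure $e^{-1/x}dx$ is an $\RCD(0,\infty)$ space with a boundary point. The map $\Phi(x)=x$ is an isometric immersion. For $k\geqslant1$, $\Delta^k\Phi$ is a polynomial in $1/x$, and so it lies in $L^p_{\rm loc}(\mm)$ for every $p<\infty$.
\end{exmp}

\end{document}
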